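\documentclass[letterpaper,11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{q^{\times}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fsf}{\mathsf F}
\newcommand{\Lsf}{\mathsf L}
\newcommand{\Csf}{\mathsf C}
\newcommand{\Ksf}{\mathsf K}
\newcommand{\ga}{\bm{\gamma}}
\newcommand{\de}{\bm{\delta}}
\newcommand{\Ft}{\widetilde F}
\renewcommand{\arraystretch}{1.3}

\title{A short proof of the hypergeometric decomposition of Delsarte K3 pencils}
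\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Dukes, Gomes Ribeiro, Orvis, Salerno, Sturman and Whitcher factored the incomplete $L$-functions of five Delsarte pencils of quartic K3 surfaces into hypergeometric $L$-series and Dedekind zeta functions. We give a short elementary proof that treats the five pencils together. One character sum identity, valid without congruence conditions, produces the hypergeometric factors. The Dedekind factors come from counting the roots of three binary quartics. We also correct two misprints in one of the five formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In odd characteristic, the Hasse invariant of the Legendre curve $y^2=x(x-1)(x-\lambda)$ is, up to sign, a truncation of the series ${}_2F_1(\frac12,\frac12;1\mid\lambda)$. Igusa \cite{Ig58} exploited the fact that it satisfies the same differential equation as the periods. Exact point counts call for a finite analogue of the series, in which Gauss sums replace gamma values. Koblitz \cite{Ko83} found such formulas for monomial deformations of diagonal hypersurfaces. Beukers, Cohen and Mellit \cite{BCM15} defined finite hypergeometric sums $H_q$ for parameters defined over $\Q$, with no congruence condition on $q$, and Abdelraouf \cite{Ab25} extended their definition to cyclotomic fields by means of \emph{gamma triples}.

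The ten Delsarte pencils of quartic surfaces realize many of these sums. Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKS20} decomposed the $L$-functions of the five pencils built from Fermat and loop polynomials. The five that involve a chain were treated by Davis, Dukes, Gomes Ribeiro, Orvis, Salerno, Sturman and Whitcher \cite{DDG25}, whose theorem we reprove here. These are the pencils
\[
X_\psi:\quad f(x_0,x_1,x_2,x_3)-d\psi\,x_0x_1x_2x_3=0\qquad\text{in }\PP^3,
\]
with $f$ and $d$ as in Table~\ref{tab:pencils}.

\begin{table}[ht]
\centering
\caption{The five pencils}\label{tab:pencils}
\begin{tabular}{|c|c|c|c|}
\hline
Label & $f$ & $\ga=(w_0,w_1,w_2,w_3,-d)$ & $t$\\
\hline\hline
$\Csf_4$ & $x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^4$ & $(9,6,7,5,-27)$ & $2^{-6}3^{-24}5^{-5}7^{-7}\psi^{-27}$\\
$\Csf_3\Fsf_1$ & $x_0^3x_1+x_1^3x_2+x_2^4+x_3^4$ & $(12,8,7,9,-36)$ & $2^{-48}3^{-30}7^{-7}\psi^{-36}$\\
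$\Csf_2\Fsf_2$ & $x_0^3x_1+x_1^4+x_2^4+x_3^4$ & $(4,2,3,3,-12)$ & $2^{-10}3^{-6}\psi^{-12}$\\
$\Csf_2\Lsf_2$ & $x_0^3x_1+x_1^4+x_2^3x_3+x_3^3x_2$ & $(4,2,3,3,-12)$ & $2^{-10}3^{-6}\psi^{-12}$\\
$\Csf_2\Csf_2$ & $x_0^3x_1+x_1^4+x_2^3x_3+x_3^4$ & $(2,1,2,1,-6)$ & $2^{-4}\psi^{-6}$\\
\hline
\end{tabular}
\end{table}

Seven pairs $(\bm\alpha,\bm\beta)$ of hypergeometric parameters defined over $\Q$ occur. Table~\ref{tab:params} records them through the cyclotomic polynomials $\Phi_k$. We keep the labels of \cite{DDG25}, writing $\Ksf$ for the chess king used there. Three gamma triples occur as well:
\begin{gather*}
\Gamma_4=\bigl((4,2,3,3,-12,1,-1),(0,-1,0,1,0,0,0),4\bigr),\\
\Gamma_3=\bigl((2,1,2,1,-6),(0,0,1,-1,0),3\bigr),\qquad
\Gamma_6=\bigl((2,1,2,1,-6),(3,0,-1,1,3),6\bigr).
\end{gather*}

\begin{table}[ht]
\centering
\caption{Parameters defined over $\Q$}\label{tab:params}
\begin{tabular}{|c|c|c|}
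\hline
Label & $\prod_j(T-e^{2\pi i\alpha_j})$ & $\prod_j(T-e^{2\pi i\beta_j})$\\
\hline\hline
$\heartsuit_0$ & $\Phi_{27}$ & $\Phi_1^3\Phi_2\Phi_3\Phi_5\Phi_6\Phi_7$\\
$\spadesuit_0$ & $\Phi_{18}\Phi_{36}$ & $\Phi_1^3\Phi_2\Phi_3\Phi_4\Phi_7\Phi_8$\\
$\clubsuit_0$ & $\Phi_6\Phi_{12}$ & $\Phi_1^3\Phi_2\Phi_3$\\
$\Ksf_0$ & $\Phi_3\Phi_6$ & $\Phi_1^3\Phi_2$\\
$\clubsuit_1,\ \Ksf_1$ & $\Phi_{12}$ & $\Phi_1\Phi_2\Phi_4$\\
$\clubsuit_4$ & $\Phi_{24}$ & $\Phi_1\Phi_2\Phi_3\Phi_4\Phi_6$\\
\hline
\end{tabular}
\end{table}

The quadratic characters $\phi$ in the theorem are defined in \S\ref{S:sums}, and the $L$-series in \S\ref{S:L}.

\begin{mainthm}
Fix one of the five pencils and $\psi\in\Q^\times$, and let $t$ be as in Table~\ref{tab:pencils}. Let $S$ consist of $2$, $3$ and the primes that divide the numerator or denominator of $t$ or of $t-1$. Then
\begin{align*}
L_S(X_{\Csf_4,\psi},s)={}&\zeta_S(s-1)\,\zeta_{S,\Q(\sqrt{-3})}(s-1)\,L_S(H(\heartsuit_0\mid t),s),\\[4pt]
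L_S(X_{\Csf_3\Fsf_1,\psi},s)={}&L_S(\Q(\zeta_8)|\Q,s-1)\,L_S(H(\spadesuit_0\mid t),s),\\[4pt]
L_S(X_{\Csf_2\Fsf_2,\psi},s)={}&L_S(\Q(\zeta_8)|\Q,s-1)\,L_S(H(\clubsuit_0\mid t),s)\\
&\cdot L_S(H(\clubsuit_1\mid t),s-1,\phi_{-1})\,L_S(F(\Gamma_4\mid t),\Q(i),s-1,\phi_{\sqrt{-1}}),\\[4pt]
L_S(X_{\Csf_2\Lsf_2,\psi},s)={}&\zeta_S(s-1)\,\zeta_{S,\Q(\sqrt{-3})}(s-1)^2\,\zeta_{S,\Q(i)}(s-1)\\
&\cdot L_S(H(\clubsuit_0\mid t),s)\,L_S(H(\clubsuit_4\mid t),s-1,\phi_{-12}\phi_\psi),\\[4pt]
L_S(X_{\Csf_2\Csf_2,\psi},s)={}&\zeta_S(s-1)\,\zeta_{S,\Q(\sqrt{-3})}(s-1)^2\\
&\cdot L_S(H(\Ksf_0\mid t),s)\,L_S(H(\Ksf_1\mid t),s-1,\phi_{-6\psi})\\
&\cdot L_S(F(\Gamma_3\mid t),\Q(\sqrt{-3}),s-1)\,L_S(F(\Gamma_6\mid t),\Q(\zeta_6),s-1,\phi_{-6\psi}).
\end{align*}
\end{mainthm}

This is the Main Theorem of \cite{DDG25}, with the same set $S$, except that two misprints in the formula for $\Csf_2\Fsf_2$ have been corrected. As printed there, the factor attached to $\Q(\zeta_8)$ is evaluated at $s$, although the accompanying proof gives $s-1$, and the table of parameters assigns to $\Gamma_4$ the argument $-t$. Remark~\ref{rem:misprints} shows that both corrections are necessary.

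The proof in \cite{DDG25} applies Koblitz's formula to each coordinate torus of $\PP^3$ and separates the residue classes of $q$ modulo $9$ or $12$. Jacobi sums arise from the open torus and from the smaller tori, and they cancel once both have been computed. This is carried out for $\Csf_4$ and $\Csf_2\Fsf_2$, and the other three counts are stated as analogous.

Our proof needs neither the stratification nor the case division, and no Jacobi sum is computed. We subtract the count for $X_0$ from the count for $X_\psi$, which removes the smaller tori. The difference agrees term by term with a combination of hypergeometric sums, apart from one family of products of four nontrivial Gauss sums (Proposition~\ref{prop:compare}). The same products occur in the count for $X_0$, and a recursion shows that what remains of that count involves only binary forms (Lemma~\ref{lem:atoms}). The only results on character sums that the proof quotes are the classical identities in Lemma~\ref{lem:gauss}.

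Several ingredients come from earlier work. The expansion in Gauss sums goes back to Delsarte \cite{De51}, and comparison with the central fibre is Koblitz's method for diagonal hypersurfaces \cite{Ko83}. The modified Gauss sums in \eqref{eq:fourier1} are those used by Otsubo \cite{Ot24}. Lemma~\ref{lem:atoms} is a character sum counterpart of the known structure of the Milnor algebras of chains and loops; see for example \cite{EGT15}. Lemma~\ref{lem:moves} is an instance of the principle, found in \cite{BCM15,Ab25}, that a finite hypergeometric sum depends only on its parameters.

The closest general result is Abdelraouf's count \cite{Ab25} for the closure of a toric hypersurface in the toric variety of its Newton polytope. It contains the same combination of hypergeometric sums that we obtain in \eqref{eq:coset}. For the Dwork pencil that closure is the quartic itself, while for our pencils one would still have to compare two different compactifications. We use neither that count nor any toric geometry. Miyatani \cite{Mi14} and Kloosterman \cite{Kl17} describe zeta functions of Delsarte pencils in any dimension, using weights and Fermat covers respectively, under divisibility conditions on $q-1$.

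In \S\ref{S:pencils} we fix notation for the pencils, and in \S\ref{S:sums} we recall the hypergeometric sums. We count points in \S\ref{S:count} and deduce the Main Theorem in \S\ref{S:L}.

\section{Invertible pencils}\label{S:pencils}

Each $f$ in Table~\ref{tab:pencils} is a sum, in disjoint sets of variables, of the \emph{chains} and the \emph{loop}
\[
\Csf_n=x_1^3x_2+\dots+x_{n-1}^3x_n+x_n^4,\qquad \Lsf_2=x_1^3x_2+x_2^3x_1.
\]
The Fermat polynomials are $\Fsf_1=\Csf_1=x_1^4$ and $\Fsf_2=x_1^4+x_2^4$. The \emph{exponent matrix} $A$ of any of these polynomials has as its rows the exponent vectors of the monomials, in the order written.

The numbers $w_i$ in Table~\ref{tab:pencils} are the dual weights. Writing $\ga^{\ga}=\prod_i\gamma_i^{\gamma_i}$, one reads off from the table that
\begin{equation}\label{eq:weights}
(w_0,\dots,w_3)A=(d,d,d,d),\qquad \sum_i w_i=d,\qquad t^{-1}=\psi^d\prod_i w_i^{w_i},\qquad \ga^{\ga}t=(-d\psi)^{-d}.
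\end{equation}
Every prime dividing $\prod_i w_i^{w_i}$ occurs in it with an exponent that is not a multiple of $d$. Such a prime therefore divides the numerator or denominator of $t$, whatever $\psi$ is. This applies to $2$ in all five cases, so $S$ is the set used in \cite{DDG25}, where the bad primes are listed as $\{3\}$ or $\{2,3\}$. It also follows that $6$, $\psi$ and all the $\gamma_i$ are units at every prime $p\notin S$.

\section{Hypergeometric sums over finite fields}\label{S:sums}

From now on $q$ is a power of a prime $p\notin S$. Put
\[
\q=q-1,\qquad R=\Z/\q\Z,\qquad h=\q/2.
\]
The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. Let $\omega$ generate the character group of $\F_q^\times$, and set $\omega^m(0)=0$ for every $m\in R$, including $m=0$. Put $\Theta(x)=\exp(2\pi i\operatorname{Tr}_{\F_q/\F_p}(x)/p)$ and $g(m)=\sum_x\omega^m(x)\Theta(x)$.

\begin{lemma}\label{lem:gauss}
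For every $m\in R$:
\begin{itemize}
\item[(a)] $g(0)=-1$ and $g(pm)=g(m)$;
\item[(b)] $q^{[m=0]}g(m)g(-m)=(-1)^mq$;
\item[(c)] $g(m)g(m+h)=\omega^{-2m}(2)\,g(h)\,g(2m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b) see \cite[\S1.1]{BEW98}. Part (c) is the Hasse--Davenport product formula for the quadratic character \cite[Theorem 3.7.3]{Co07}.
\end{proof}

Fourier inversion on $\F_q^\times$ gives, for $u\neq0$,
\begin{align}
\Theta(u)&=\frac1{\q}\sum_{m\in R}g(m)\,\omega^{-m}(u),\label{eq:fourier}\\
\Theta(u)-1&=\frac1{\q}\sum_{m\in R}q^{[m=0]}g(m)\,\omega^{-m}(u).\label{eq:fourier1}
\end{align}
The second formula follows from the first because $g(0)-\q=q\,g(0)$.

For a rational number $a$ that is a unit at $p$, let $\phi_a(q)=\omega^h(a)$, so that $\phi_a(p^r)=(\frac ap)^r$. For $q\equiv1\pmod4$ let $\phi_{\sqrt{-1}}(q)=(-1)^{\q/4}$. Both kinds of character satisfy $\phi(q^r)=\phi(q)^r$.

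A \emph{gamma triple} $\Gamma=(\ga,\de,N)$ consists of a vector $\ga$ of nonzero integers with sum zero, an integer vector $\de$ of the same length, and an integer $N\ge1$. We do not need the usual requirement that $\ga$ be primitive. With $\zeta_N=e^{2\pi i/N}$, set
\begin{equation}\label{eq:Q}
Q_\Gamma(T)=\frac{\prod_{\gamma_i<0}(T^{-\gamma_i}-\zeta_N^{\delta_i})}{\prod_{\gamma_i>0}(T^{\gamma_i}-\zeta_N^{-\delta_i})}.
\end{equation}
For a vector $v$ over $R$ of the same length as $\ga$, let $z_+(v)$ count the indices $i$ with $v_i=0$ and $\gamma_i>0$, and let $z_-(v)$ count those with $v_i=0$ and $\gamma_i<0$. Put
\[
G(v)=q^{\min(z_+(v),\,z_-(v))}\prod_i g(v_i).
\]

\begin{definition}[\cite{BCM15,Ab25}]\label{def:F}
Suppose that $N\mid\q$ and that $p$ divides no $\gamma_i$. Put $\sigma=\de\q/N$. For $t\in\F_q^\times$ define
\[
F_q(\ga,\de,N\mid t)=\frac1{1-q}\sum_{m\in R}\frac{G(\sigma-m\ga)}{G(\sigma)}\,\omega^m(\ga^{\ga}t).
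\]
If $(\bm\alpha,\bm\beta)$ is defined over $\Q$, write $\prod_j(T-e^{2\pi i\alpha_j})/\prod_j(T-e^{2\pi i\beta_j})=Q_{(\ga',0,1)}(T)$, where no two entries of $\ga'$ have sum zero, and define $H_q(\bm\alpha,\bm\beta\mid t)=F_q(\ga',0,1\mid t)$.
\end{definition}

The vector $\ga'$ is unique up to order, since the polynomials $T^n-1$ are multiplicatively independent. The choice of additive character is immaterial because $\sum_i\gamma_i=0$.

In \cite{BCM15,Ab25,DDG25} the exponent of $q$ in $G(\sigma-m\ga)$ is described as the multiplicity of $e^{-2\pi im/\q}$ as a root of the greatest common divisor of the numerator and denominator of \eqref{eq:Q}. The two descriptions agree: the binomial with index $i$ has simple roots, and it vanishes at this point exactly when $\sigma_i-m\gamma_i=0$ in $R$.

\begin{lemma}\label{lem:moves}
Let $\Gamma=(\ga,\de,N)$ be as in Definition~\ref{def:F}, and view it as a list of pairs $(\gamma_i,\delta_i)$.
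\begin{itemize}
\item[(a)] Appending the pairs $(n,0),(-n,0)$, where $p\nmid n$, changes neither $Q_\Gamma$ nor $F_q(\Gamma\mid t)$.
\item[(b)] If $N\le2$ and $Q_\Gamma=\prod_j(T-e^{2\pi i\alpha_j})/\prod_j(T-e^{2\pi i\beta_j})$ in lowest terms, then $F_q(\Gamma\mid t)=H_q(\bm\alpha,\bm\beta\mid t)$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum $F_q$ is unchanged if $\tau(m)=G(\sigma-m\ga)\,\omega^m(\ga^{\ga})$ is multiplied by a nonzero constant.

(a) The claim about $Q_\Gamma$ is clear. Both $z_+$ and $z_-$ increase by $[mn=0]$, and $\ga^{\ga}$ is multiplied by $(-1)^n$. By Lemma~\ref{lem:gauss}(b), $\tau(m)$ is multiplied by $q^{[mn=0]}g(-mn)g(mn)(-1)^{mn}=q$.

(b) We may assume that $N=2$ and that each $\delta_i$ is $0$ or $1$. Consider replacing two pairs $(n,0),(n,1)$ by $(2n,0)$. This preserves $Q_\Gamma$. It preserves $z_+$ and $z_-$, since $[mn=0]+[mn=h]=[2mn=0]$. By Lemma~\ref{lem:gauss}(c),
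\[
g(-mn)\,g(h-mn)\,\omega^m(n^{2n})=g(h)\,g(-2mn)\,\omega^m\bigl((2n)^{2n}\bigr),
\]
so it divides $\tau(m)$ by $g(h)$ and preserves $F_q$. Together with (a), this lets us replace every pair $(n,1)$ by $(2n,0),(-n,0)$. Now $\de=0$, and cancelling opposite entries by (a) leaves $\ga'$.
\end{proof}

\section{Number of points}\label{S:count}

In this section $f$ and $\ga$ belong to one of the rows of Table~\ref{tab:pencils}, and $c=-d\psi\in\F_q^\times$. We first split the point count into two parts, and then evaluate each of them.

\subsection{Comparison with the central fibre}

For a form $P$ in $n\geq1$ variables and $y\in\F_q^\times$, put
\[
E_P(y)=\sum_{x\in\F_q^n}\Theta(yP(x)).
\]
Write $\langle\,\cdot\,\rangle$ for the average over $y\in\F_q^\times$. Summing $\Theta(yP(x))$ over all $x\in\F_q^n$ and $y\in\F_q$ gives $q^n+\q\langle E_P\rangle=q\bigl(1+\q\,\#V(P)(\F_q)\bigr)$, where $V(P)\subset\PP^{n-1}$ is the zero locus. Hence, for $n\ge2$,
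\begin{equation}\label{eq:average}
\langle E_P\rangle=q\bigl(\#V(P)(\F_q)-\#\PP^{n-2}(\F_q)\bigr).
\end{equation}
If $P$ is a sum of $n$ monomials with exponent matrix $A$, we also put
\[
E_P^*(y)=\sum_{\substack{v\in(R\smallsetminus\{0\})^n\\ vA=0}}\ \prod_i g(v_i)\,\omega^{-v_i}(y).
\]
Finally, with $A$ the exponent matrix of $f$, let
\[
\Lambda=\Bigl\{v\in R^5:\ (v_0,\dots,v_3)A=-(v_4,v_4,v_4,v_4),\quad v_0+\dots+v_4=0\Bigr\}.
\]

\begin{prop}\label{prop:compare}
We have
\[
\#X_\psi(\F_q)=q^2+q+1+\frac1q\langle E_f-E_f^*\rangle+\frac1{q\q}\sum_{v\in\Lambda}G(v)\,\omega^{-v_4}(c).
\]
\end{prop}

\begin{proof}
Let $f_\psi=f+cx_0x_1x_2x_3$. In the difference
\[
E_{f_\psi}(y)-E_f(y)=\sum_{x\in\F_q^4}\Theta(yf(x))\bigl(\Theta(cyx_0x_1x_2x_3)-1\bigr)
\]
only points with no zero coordinate contribute. Expand the four factors coming from the monomials of $f$ by \eqref{eq:fourier}, with indices $v_0,\dots,v_3$, and the last factor by \eqref{eq:fourier1}, with index $v_4$. The resulting character of $(x,y)\in(\F_q^\times)^5$ is trivial exactly when $v\in\Lambda$. By orthogonality,
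\[
\langle E_{f_\psi}-E_f\rangle=\frac1{\q}\sum_{v\in\Lambda}q^{[v_4=0]}g(v_0)\cdots g(v_4)\,\omega^{-v_4}(c).
\]
The only negative entry of $\ga$ is the last. So $q^{[v_4=0]}g(v_0)\cdots g(v_4)$ equals $G(v)$ unless $v_4=0$ and $v_0,\dots,v_3$ are all nonzero, in which case it equals $G(v)-\q g(v_0)\cdots g(v_3)$. The sum of $g(v_0)\cdots g(v_3)$ over these exceptional $v\in\Lambda$ is $\langle E_f^*\rangle$, because averaging over $y$ imposes the condition $v_0+\dots+v_3=0$. Therefore
\[
\langle E_{f_\psi}\rangle=\langle E_f-E_f^*\rangle+\frac1{\q}\sum_{v\in\Lambda}G(v)\,\omega^{-v_4}(c),
\]
and \eqref{eq:average} completes the proof.
\end{proof}

\subsection{Chains and loops}

\begin{lemma}\label{lem:atoms}
With the convention $E_{\Csf_0}=1$,
\[
E^*_{\Fsf_1}=E_{\Fsf_1},\qquad E^*_{\Csf_n}=E_{\Csf_n}-qE_{\Csf_{n-2}}\quad(n\ge2),\qquad E^*_{\Lsf_2}=E_{\Lsf_2}-2q.
\]
\end{lemma}

\begin{proof}
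For $k\ge1$, $u\in\F_q$ and $0\ne m\in R$ we have
\begin{align}
\sum_{x\in\F_q}\Theta(ux^k)&=q[u=0]+\sum_{l\ne0,\ kl=0}g(l)\,\omega^{-l}(u),\label{eq:first}\\
\sum_{x\in\F_q}\omega^{-m}(x)\,\Theta(ux^k)&=\sum_{l\neq0,\ m+kl=0}g(l)\,\omega^{-l}(u),\label{eq:next}
\end{align}
where $l$ runs over $R$. Both are clear for $u=0$, and for $u\neq0$ they follow from \eqref{eq:fourier}. In \eqref{eq:first} the term $x=0$ cancels the term $g(0)$, and in \eqref{eq:next} the condition $l\ne0$ is automatic.

Formula \eqref{eq:first} with $k=4$ and $u=y$ is the claim for $\Fsf_1$. For $\Csf_n$, sum first over $x_1$, using \eqref{eq:first} with $k=3$ and $u=yx_2$. The term $q[x_2=0]$ contributes $qE_{\Csf_{n-2}}$. Each other term carries a nontrivial character of $x_2$, so we can sum over $x_2,\dots,x_n$ in turn by \eqref{eq:next}, taking $(k,u)=(3,yx_{j+1})$ for $x_j$ with $j<n$, and $(k,u)=(4,y)$ for $x_n$. The result is the sum of $\prod_i g(v_i)\omega^{-v_i}(y)$ over all nonzero $v_1,\dots,v_n$ with
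\[
3v_1=0,\qquad v_{j-1}+3v_j=0\quad(1<j<n),\qquad v_{n-1}+4v_n=0.
\]
This is $E^*_{\Csf_n}$.

For $\Lsf_2$, the points with $x_1x_2=0$ contribute $2q-1$. By \eqref{eq:fourier}, the other points contribute the sum of $g(v_1)g(v_2)\omega^{-v_1-v_2}(y)$ over the solutions of $3v_1+v_2=v_1+3v_2=0$. The only solution with a zero entry is $(0,0)$, so this sum is $1+E^*_{\Lsf_2}$.
\end{proof}

Let $n_k=n_k(q)$ be the number of primitive $k$th roots of unity in $\F_q$. The binary quartics
\[
\Csf_2=x_2(x_1^3+x_2^3),\qquad \Lsf_2=x_1x_2(x_1^2+x_2^2),\qquad \Fsf_2=x_1^4+x_2^4
\]
have $2+n_3$, $2+n_4$ and $n_8$ zeros in $\PP^1(\F_q)$. By \eqref{eq:average},
\[
\langle E_{\Csf_2}\rangle=q(1+n_3),\qquad \langle E_{\Lsf_2}\rangle=q(1+n_4),\qquad \langle E_{\Fsf_2}\rangle=q(n_8-1).
\]
Both $E$ and $E^*$ turn sums of polynomials in disjoint variables into products. Lemma~\ref{lem:atoms} therefore gives Table~\ref{tab:central}.

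\begin{table}[ht]
\centering
\caption{The contribution of the central fibre}\label{tab:central}
\begin{tabular}{|c|c|c|c|}
\hline
$f$ & $E_f^*$ & $E_f-E_f^*$ & $q^{-1}\langle E_f-E_f^*\rangle$\\
\hline\hline
$\Csf_4$ & $E_{\Csf_4}-qE_{\Csf_2}$ & $qE_{\Csf_2}$ & $q(1+n_3)$\\
$\Csf_3\Fsf_1$ & $(E_{\Csf_3}-qE_{\Fsf_1})E_{\Fsf_1}$ & $qE_{\Fsf_2}$ & $q(n_8-1)$\\
$\Csf_2\Fsf_2$ & $(E_{\Csf_2}-q)E_{\Fsf_2}$ & $qE_{\Fsf_2}$ & $q(n_8-1)$\\
$\Csf_2\Lsf_2$ & $(E_{\Csf_2}-q)(E_{\Lsf_2}-2q)$ & $2qE_{\Csf_2}+qE_{\Lsf_2}-2q^2$ & $q(1+2n_3+n_4)$\\
$\Csf_2\Csf_2$ & $(E_{\Csf_2}-q)^2$ & $2qE_{\Csf_2}-q^2$ & $q(1+2n_3)$\\
\hline
\end{tabular}
\end{table}

\subsection{Computing the characters}

By \eqref{eq:weights}, $\ga\in\Lambda$ and $c^{-d}=\ga^{\ga}t$. Let $\sigma=\de\q/N$ be an element of $\Lambda$. The last entry of $\sigma-m\ga$ is $\sigma_4+dm$, so Definition~\ref{def:F} gives
\begin{equation}\label{eq:coset}
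\frac1{q\q}\sum_{m\in R}G(\sigma-m\ga)\,\omega^{-\sigma_4-dm}(c)=\kappa(\sigma)\,F_q(\ga,\de,N\mid t),
\qquad \kappa(\sigma)=-\frac{G(\sigma)}q\,\omega^{-\sigma_4}(c).
\end{equation}
It remains to list the cosets of $R\ga$ in $\Lambda$.

\begin{lemma}\label{lem:cosets}
Every element of $\Lambda$ is uniquely of the form $\sigma-m\ga$ with $m\in R$ and $\sigma\in\Lambda_0$. Here $\Lambda_0=0$ for $\Csf_4$ and $\Csf_3\Fsf_1$, and otherwise, with $u$ running over $R$,
\[
\Lambda_0=\begin{cases}
\{u\,(0,-1,0,1,0):4u=0\}&\text{for }\Csf_2\Fsf_2,\\
\{u\,(1,1,1,0,1):2u=0\}&\text{for }\Csf_2\Lsf_2,\\
\{u\,(3,0,-1,1,3):6u=0\}&\text{for }\Csf_2\Csf_2.
\end{cases}
\]
\end{lemma}

\begin{proof}
In each case the linear form $\ell$ below satisfies $\ell(\ga)=1$, so it suffices to prove $\Lambda\cap\ker\ell=\Lambda_0$.
\[
\begin{array}{c|l|c}
f&(v_0,\dots,v_3)A&\ell(v)\\ \hline
\Csf_4&(3v_0,\ v_0+3v_1,\ v_1+3v_2,\ v_2+4v_3)&v_2-v_1\\
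\Csf_3\Fsf_1&(3v_0,\ v_0+3v_1,\ v_1+4v_2,\ 4v_3)&v_1-v_2\\
\Csf_2\Fsf_2&(3v_0,\ v_0+4v_1,\ 4v_2,\ 4v_3)&v_0-v_2\\
\Csf_2\Lsf_2&(3v_0,\ v_0+4v_1,\ 3v_2+v_3,\ v_2+3v_3)&v_0-v_2\\
\Csf_2\Csf_2&(3v_0,\ v_0+4v_1,\ 3v_2,\ v_2+4v_3)&v_1
\end{array}
\]
Substitution shows that $\Lambda_0\subset\Lambda\cap\ker\ell$. Conversely, let $v\in\Lambda\cap\ker\ell$. Then the four displayed entries all equal $-v_4$, and $\sum_i v_i=0$.

For $\Csf_4$ and $\Csf_3\Fsf_1$, put $u=v_1=v_2$. We get $3v_0=v_0+3u=4u$ and $3v_0=v_0+3u=5u$, respectively. Either system forces $u=v_0=0$, and then $v=0$.

For $\Csf_2\Fsf_2$, the equation $3v_0=4v_0$ gives $v_0=v_2=v_4=0$. Hence $4v_3=0$ and $v_1=-v_3$.

For $\Csf_2\Lsf_2$, put $u=v_0=v_2$. The equations $3u=3u+v_3=u+3v_3$ give $v_3=0$ and $2u=0$. Hence $v_4=u$ and $v_1=u$.

For $\Csf_2\Csf_2$, put $u=v_3$. The equations $3v_0=v_0=-v_4$ give $2v_0=0$ and $v_4=v_0$. Hence $v_2=-u$, $v_4=-3v_2=3u$ and $6u=0$.
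\end{proof}

\subsection{Explicit point counts}

For $\Gamma=(\ga,\de,N)$ with $N\in\{3,4,6\}$, put
\[
\Ft_q(\Gamma\mid t)=F_q(\ga,\de,N\mid t)+F_q(\ga,-\de,N\mid t)\qquad\text{if }N\mid\q.
\]
If $N\nmid\q$, any term containing $\Ft_q(\Gamma\mid t)$ is understood to be zero.

\begin{theorem}\label{thm:counts}
Write $\#X_{f,\psi}(\F_q)=q^2+q+1+a_f(q)$. For every power $q$ of a prime outside $S$,
\begin{align*}
a_{\Csf_4}(q)={}&q(1+n_3)+H_q(\heartsuit_0\mid t),\\
a_{\Csf_3\Fsf_1}(q)={}&q(n_8-1)+H_q(\spadesuit_0\mid t),\\
a_{\Csf_2\Fsf_2}(q)={}&q(n_8-1)+H_q(\clubsuit_0\mid t)+q\phi_{-1}(q)H_q(\clubsuit_1\mid t)+q\phi_{\sqrt{-1}}(q)\Ft_q(\Gamma_4\mid t),\\
a_{\Csf_2\Lsf_2}(q)={}&q(1+2n_3+n_4)+H_q(\clubsuit_0\mid t)+q\phi_{-12\psi}(q)H_q(\clubsuit_4\mid t),\\
a_{\Csf_2\Csf_2}(q)={}&q(1+2n_3)+H_q(\Ksf_0\mid t)+q\phi_{-6\psi}(q)H_q(\Ksf_1\mid t)\\
&+q\Ft_q(\Gamma_3\mid t)+q\phi_{-6\psi}(q)\Ft_q(\Gamma_6\mid t).
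\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:compare} and Lemma~\ref{lem:cosets}, $a_f(q)$ is the entry in the last column of Table~\ref{tab:central} plus the sum of \eqref{eq:coset} over $\sigma\in\Lambda_0$.

For $\sigma=0$ we have $G(0)=-q$ and $\kappa(0)=1$. Factoring $Q_{(\ga,0,1)}=(T^d-1)/\prod_i(T^{w_i}-1)$ into cyclotomic polynomials gives the rows $\heartsuit_0$, $\spadesuit_0$, $\clubsuit_0$, $\Ksf_0$ of Table~\ref{tab:params} for $d=27,36,12,6$. By Lemma~\ref{lem:moves}(b), $\sigma=0$ contributes the corresponding sum $H_q$.

A nonzero $u$ in Lemma~\ref{lem:cosets} has order $N\in\{2,3,4,6\}$. Elements of order $N$ exist in $R$ exactly when $N\mid\q$, and they are then $\pm\q/N$. So the nonzero elements of $\Lambda_0$ are the vectors $\sigma=\de\q/N$ from those rows of the following list for which $N\mid\q$.
\[
\begin{array}{c|r|c|l|l}
f&\multicolumn{1}{c|}{\de}&N&\multicolumn{1}{c|}{G(\sigma)}&\multicolumn{1}{c}{\kappa(\sigma)}\\ \hline
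\Csf_2\Fsf_2&(0,1,0,1,0)&2&-q\,g(h)^2&q\phi_{-1}(q)\\
&\pm(0,-1,0,1,0)&4&-q\,g(\q/4)\,g(-\q/4)&q\phi_{\sqrt{-1}}(q)\\ \hline
\Csf_2\Lsf_2&(1,1,1,0,1)&2&-g(h)^4&q\phi_{-12\psi}(q)\\ \hline
\Csf_2\Csf_2&(1,0,1,1,1)&2&-g(h)^4&q\phi_{-6\psi}(q)\\
&\pm(0,0,1,-1,0)&3&-q\,g(\q/3)\,g(-\q/3)&q\\
&\pm(3,0,-1,1,3)&6&-g(h)^2\,g(\q/6)\,g(-\q/6)&q\phi_{-6\psi}(q)
\end{array}
\]
The fourth column is the definition of $G$, with $g(0)=-1$. The fifth follows from Lemma~\ref{lem:gauss}(b); in the last two rows we use that $\q/3$ and $h+\q/6$ are even.

For the three rows with $N=2$, the functions \eqref{eq:Q} are
\[
\frac{T^{12}-1}{(T^4-1)(T^2+1)(T^6-1)},\qquad
\frac{T^{12}+1}{(T^4+1)(T^2+1)(T^6-1)},\qquad
\frac{T^6+1}{(T^2+1)^2(T^2-1)}.
\]
Since $T^6+1=\Phi_4\Phi_{12}$ and $T^{12}+1=\Phi_8\Phi_{24}$, these are the rows $\clubsuit_1$, $\clubsuit_4$ and $\Ksf_1$ of Table~\ref{tab:params}, and Lemma~\ref{lem:moves}(b) applies again. The rows with $N=3$ and $N=6$ give $\Ft_q(\Gamma_3\mid t)$ and $\Ft_q(\Gamma_6\mid t)$ directly. The row with $N=4$ gives $\Ft_q(\Gamma_4\mid t)$ by Lemma~\ref{lem:moves}(a) with $n=1$.
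\end{proof}

\section{\texorpdfstring{$L$}{L}-series}\label{S:L}

\subsection{\texorpdfstring{$L$}{L}-functions of surfaces and of hypergeometric sums}

We use the definitions of \cite{DKS20,DDG25}, written in logarithmic form. A function $a$ on the powers of the primes outside $S$ is called the \emph{trace function} of the Euler product
\[
\prod_{p\notin S}\exp\Bigl(\sum_{r\ge1}a(p^r)\frac{p^{-rs}}r\Bigr).
\]
Adding trace functions multiplies the products, and replacing $a(q)$ by $q\,a(q)$ replaces $s$ by $s-1$.

The Euler factor of $L_S(X_\psi,s)$ at $p$ is $(1-T)(1-pT)(1-p^2T)\,Z(X_\psi/\F_p,T)$, evaluated at $T=p^{-s}$. Thus $L_S(X_{f,\psi},s)$ has trace function $a_f(q)$. The series $L_S(H(\bm\alpha,\bm\beta\mid t),s,\phi)$ is the Euler product with trace function $\phi(q)H_q(\bm\alpha,\bm\beta\mid t)$. For a gamma triple $\Gamma=(\ga,\de,N)$, let $e$ denote the order of $p$ modulo $N$. Then
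\[
L_S(F(\Gamma\mid t),\Q(\zeta_N),s,\phi)=\prod_{p\notin S}\ \prod_{k\in(\Z/N\Z)^\times/\langle p\rangle}
\exp\Bigl(\sum_{r\ge1}\phi(p^{er})\,F_{p^{er}}(\ga,k\de,N\mid t)\,\frac{p^{-ers}}r\Bigr).
\]
A trivial $\phi$ is omitted from the notation. Finally, $\zeta_{S,K}$ is the Dedekind zeta function of $K$ without its factors above $S$, $\zeta_S=\zeta_{S,\Q}$, and $L_S(\Q(\zeta_8)|\Q,s)=\zeta_{S,\Q(\zeta_8)}(s)/\zeta_S(s)$.

\begin{lemma}\label{lem:traces}
\leavevmode
\begin{itemize}
\item[(a)] For $k\in\{1,3,4,8\}$, the trace function of $\zeta_{S,\Q(\zeta_k)}(s)$ is $n_k(q)$.
\item[(b)] For $N\in\{3,4,6\}$, the trace function of $L_S(F(\Gamma_N\mid t),\Q(\zeta_N),s,\phi)$ is $\phi(q)\Ft_q(\Gamma_N\mid t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $p$ has order $e$ modulo $k$, then $\Q(\zeta_k)$ has $(\deg\Phi_k)/e$ primes above $p$, each of norm $p^e$. The trace function at $p^r$ is therefore $[e\mid r]\deg\Phi_k=n_k(p^r)$.

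(b) Here $(\Z/N\Z)^\times=\{\pm1\}$. For $p\equiv1\pmod N$ the claim is the definition. For $p\equiv-1\pmod N$, the trace function is $0$ at odd powers of $p$ and $2\phi(q)F_q(\ga,\de,N\mid t)$ at even powers $q$. We have $G(pv)=G(v)$ by Lemma~\ref{lem:gauss}(a), and $\omega^{pm}(\ga^{\ga}t)=\omega^m(\ga^{\ga}t)$ because $\ga^{\ga}t\in\F_p$. Since $p\sigma=-\sigma$, the substitution $m\mapsto pm$ in Definition~\ref{def:F} gives $F_q(\ga,-\de,N\mid t)=F_q(\ga,\de,N\mid t)$. Hence $2F_q=\Ft_q$.
\end{proof}

\subsection{Computing the \texorpdfstring{$L$}{L}-functions}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:traces} and the identity $\phi_{-12}\phi_\psi=\phi_{-12\psi}$, the two sides of each formula in Theorem~\ref{thm:counts} are the trace functions of the two sides of the corresponding formula in the Main Theorem.
\end{proof}

\begin{remark}\label{rem:misprints}
We check that the two corrections for $\Csf_2\Fsf_2$ are necessary. Nothing above depends on this computation.

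Take $\psi=2$ and $q=17$. Then $t\equiv-2\pmod{17}$, so $17\notin S$ for either sign of $t$. With $\ga=(4,2,3,3,-12)$ and $\sigma=(0,-4,0,4,0)$, we have $\ga^{\ga}t=24^{-12}\equiv4$ and $G(\pm\sigma)=-17^2$. By Lemma~\ref{lem:moves}(a),
\[
\Delta:=\Ft_{17}(\Gamma_4\mid t)-\Ft_{17}(\Gamma_4\mid -t)
=\frac2{1-17}\sum_{\epsilon=\pm1}\ \sum_{m\text{ odd}}\frac{G(\epsilon\sigma-m\ga)}{-17^2}\,\omega^m(4).
\]
We reduce modulo the prime of $\Q(\zeta_{16},\zeta_{17})$ above $17$ at which $\omega(x)\equiv x$. The uniformizer $\varpi=\zeta_{17}-1$ satisfies $\varpi^{16}/17\equiv-1$, and Stickelberger's congruence \cite[\S11.2]{BEW98} states that $g(-b)/\varpi^b\equiv-1/b!$ for $0\le b\le15$. For odd $m$, let $b_0,\dots,b_4\in\{1,\dots,15\}$ represent the entries of
\[
m\ga-\epsilon\sigma=(4m,\ 2m+4\epsilon,\ 3m,\ 3m-4\epsilon,\ 4m)\in(\Z/16\Z)^5.
\]
Their sum is $32$ or $48$. Accordingly, $G(\epsilon\sigma-m\ga)/(-17^2)$ is congruent to $1/\prod_i b_i!$ or to $0$. The sum is $32$ in exactly the following cases.
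\[
\begin{array}{c|rrrr|rrrr}
\epsilon&1&1&1&1&-1&-1&-1&-1\\
m&1&7&9&13&1&5&11&13\\ \hline
1/\prod_i b_i!\bmod 17&4&-1&3&11&11&4&-1&3
\end{array}
\]
Since $4^2\equiv-1$, each inner sum is congruent to $4\cdot19\equiv8$, and so $\Delta\equiv-2$.

Consider now the coefficient of $17^{-s}$ on the right side of the formula for $\Csf_2\Fsf_2$. Using the argument $-t$ for $\Gamma_4$ lowers it by $17\Delta\ne0$. Evaluating $L_S(\Q(\zeta_8)|\Q,\cdot)$ at $s$ in place of $s-1$ lowers it by $3\cdot17-3=48$. Doing both lowers it by $48+17\Delta$, which is nonzero modulo our prime. Thus the formula fails if either correction is omitted.
\end{remark}

\end{document}
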